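\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Np}{\mathbb N_{+}}
\newcommand{\Cl}{\mathit{Cl}}
\newcommand{\Col}{\mathit{Col}}
\newcommand{\Prof}{\mathit{Prof}}

\begin{document}

\title{Quasi-Isometry of Automatic Strings Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how much of the large scale geometry of infinite strings, in the sense of Khoussainov and Takisaka, can be computed when the strings are described by finite automata. The first question concerns single strings. Our main theorem says that quasi-isometry of automatic strings is undecidable. In fact, for every $k\geq 2$ there is one binary $k$-automatic string such that no algorithm recognises the $k$-automatic strings that share its geometry. The proof turns quasi-isometries into multiplications by powers of $2$, and these into computations. The second question concerns invariants. We prove that asymptotic cones determine the large scale geometry of $k$-automatic strings, and that quasi-isometry of such strings always has a finite certificate. Hence the problem is $\Sigma^0_1$-complete. The third question concerns languages. Over every finite alphabet, we give a complete $\omega$-regular invariant for the set of geometries accepted by a B\"uchi automaton. Equality of such sets is decidable, and it is PSPACE-complete for each alphabet with at least three letters.
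\end{abstract}

\section{Introduction}

This paper is about algorithms that compare the global patterns of infinite strings. Khoussainov and Takisaka \cite{KT17,KT22} made the idea of a global pattern precise by borrowing quasi-isometries from geometric group theory. They treat a string $\alpha$ over a finite alphabet $\Sigma$ as the metric space $\omega=\{0,1,2,\ldots\}$ in which the point $i$ has colour $\alpha(i)$.

\begin{defn}[\cite{KT17}]\label{D:QI}
A {\bf quasi-isometry} from $\alpha$ to $\beta$ with constant $C\geq1$ is a map $f:\omega\to\omega$ such that $\beta(f(i))=\alpha(i)$ and
\begin{equation}\label{E:QI}
|i-j|/C-C\leq |f(i)-f(j)|\leq C|i-j|+C
\end{equation}
for all $i,j$, and every position is within distance $C$ of the image of $f$. We write $\alpha\leq_{QI}\beta$ if such $f$ and $C$ exist, and $\alpha\sim_{QI}\beta$ if in addition $\beta\leq_{QI}\alpha$. The $\sim_{QI}$-class $[\alpha]$ is the {\bf large scale geometry} of $\alpha$. The {\bf atlas} of a language $L\subseteq\Sigma^\omega$ is $[L]=\{[\alpha]\mid\alpha\in L\}$.
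\end{defn}

Khoussainov and Takisaka settled the problem of comparing geometries at two extremes. Eventually periodic strings are classified by two sets of letters. For computable strings the problem is $\Sigma^0_2$-complete (see \cite{KT22}, which corrects the level stated in \cite{KT17}). But even equality of computable strings is undecidable. To learn whether the geometry itself is hard to compute, one needs a class of strings that is otherwise tame. The standard such class is the following.

\begin{defn}
Let $k\geq2$. A string $\alpha$ is {\bf $k$-automatic} if a finite automaton with output computes $\alpha(i)$ from the base $k$ digits of $i$. A set $U\subseteq\omega$ is $k$-automatic if its characteristic string $\chi_U$ is.
\end{defn}

Automatic strings are always given by their automata. The direction in which digits are read does not matter, and $k$-automatic and $k^r$-automatic strings coincide; all these conversions are effective \cite[Chapters 5 and 6]{AS}. Every first order statement about addition and finitely many $k$-automatic strings is decidable \cite{BHMV}. This covers equality, eventual periodicity, and equality of sets of factors. For uniformly recurrent automatic strings, isomorphism of the associated subshifts is decidable too \cite{DL}. We study three questions.

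{\em The first question} is whether quasi-isometry of automatic strings is decidable. Our main result, Theorem \ref{T:main}, says that it is not. This holds for both $\leq_{QI}$ and $\sim_{QI}$, in every base, over two letters, and with one of the two strings fixed. The proof has a geometric part and an arithmetic part. In Section \ref{S:Cantor} we attach a string $\gamma_S$ to each set $S$ of positive integers written in a base $b$. For suitable $A$ and $B$, we prove that $\gamma_A\leq_{QI}\gamma_B$ exactly when $\mu A\subseteq B$ for some divisor $\mu$ of a power of $b$. The argument adapts the principle, due to Cooper and Pignataro \cite{CP}, that a bi-Lipschitz equivalence of self-similar Cantor sets is linear in measure on some piece; see also \cite{FM}. In Section \ref{S:dilation} we prove that the existence of $\mu$ is undecidable for $b$-automatic sets. There we check a computation by comparing a word with a shift of itself, a device used by Endrullis, Shallit and Smith \cite{ESS}. The difficulty in our setting is that the shift must be produced by a power of $2$, whose base $b$ digits we cannot prescribe. It is known that B\"uchi arithmetic becomes undecidable when the powers of an independent base are added \cite{Bes}, but that result has all of first order logic at its disposal, while we have a single inclusion. Section \ref{S:main} joins the two parts.

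{\em The second question} asks for complete invariants and for the exact complexity. Asymptotic cones of strings were introduced in \cite{KT17}. They are invariants of large scale geometry, but strings with different geometries can share a cone. In Section \ref{S:cones} we prove that for $k$-automatic strings one natural cone is a complete invariant, and we extract finite certificates from maps between cones. So the quasi-isometry problem for $k$-automatic strings is $\Sigma^0_1$-complete. It also follows that a quasi-isometry between such strings can be chosen computable. Celine, Gao, Jain, Lou, Stephan and Wu \cite{Celine} showed that this fails for computable strings. They also showed that a quasi-isometry between automatic colourings cannot always be chosen automatic.

{\em The third question} is whether atlases of B\"uchi automata can be compared. For two letters, \cite{KT17} lists the possible atlases and tests their equality in linear time. In Section \ref{S:Buchi} we solve the problem for all finite alphabets, and show that it is PSPACE-complete from three letters on. Thus the sets of geometries described by B\"uchi automata can be compared effectively, while the geometries of single automatic strings cannot.

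\section{Cantor strings}\label{S:Cantor}

\subsection{Basic properties}

Let $\Cl(u)$ be the set of letters in a word $u$. Suppose that $\alpha=u_0u_1\ldots$ and $\beta=v_0v_1\ldots$, where the factors are non-empty, have bounded length, and satisfy $\Cl(u_i)\subseteq\Cl(v_i)$. Mapping each $u_i$ into $v_i$ shows that $\alpha\leq_{QI}\beta$. As in \cite{KT17}, we call these factorisations {\bf witnessing partitions}. If $\Cl(u_i)=\Cl(v_i)$ for all $i$, then $\alpha$ and $\beta$ are {\bf colour-equivalent}.

A {\bf $C$-stretching} is an increasing bijection $F$ of $[0,\infty)$ such that $F$ and $F^{-1}$ are $C$-Lipschitz. The next lemma is a form of the Small Cross Over Lemma of \cite{KT17}.

\begin{lem}\label{L:stretch}
We have $\alpha\leq_{QI}\beta$ iff for some $C\geq 1$ there is a $C$-stretching $F$ such that, for every $i$, the colour $\alpha(i)$ occurs in $\beta$ within distance $C$ of $F(i)$.
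\end{lem}

\begin{proof}
Given $F$, send each $i$ to such an occurrence. Conversely, let $f$ be a quasi-isometry with constant $C$. It tends to infinity by steps of size at most $2C$. Suppose that $j>i$ and $f(j)\leq f(i)$. The last $j'$ with $f(j')\leq f(i)$ satisfies $|f(j')-f(i)|\leq2C$, so $j-i\leq j'-i\leq3C^2$. Hence $f$ is strictly increasing on the multiples of an integer $L>3C^2$. Put $F(0)=0$ and $F(nL)=f(nL)$ for $n\geq1$, and interpolate linearly. This is a stretching at bounded distance from $f$.
\end{proof}

For infinite $U,V\subseteq\omega$, an {\bf embedding} of $U$ into $V$ is an increasing bi-Lipschitz map $U\to V$. To check that an increasing map is an embedding, it suffices to look at consecutive elements of $U$.

\begin{lem}\label{L:embed}
If $U$ embeds into $V$, and $V$ contains no two consecutive integers, then $\chi_U\leq_{QI}\chi_V$.
\end{lem}

\begin{proof}
Discard the least element of $U$, and extend the embedding piecewise linearly to a stretching. The colour $0$ occurs in $\chi_V$ within distance $2$ of every point, so Lemma \ref{L:stretch} applies.
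\end{proof}

Fix integers $b\geq2$ and $K\geq8b$. Let $\Np=\omega\setminus\{0\}$. For $x\in\Np$, let $v(x)$ be the largest $n$ with $b^n\mid x$. If $x\in\omega$ has base $b$ expansion $\sum_i x_ib^i$, put
\[
\pi(x)=\sum_i 4x_iK^i .
\]
For $x\in\Np$, define the {\bf gap} $I_x$ and its {\bf mark} $\rho(x)$ by
\[
I_x=[\pi(x-1),\pi(x)],\qquad \rho(x)=\pi(x)-2K^{v(x)}.
\]
We have $\pi(b^n-1)\leq K^n/2$ and $|I_x|=4K^{v(x)}-\pi(b^{v(x)}-1)$. Therefore
\begin{equation}\label{E:gap}
3K^{v(x)}\leq|I_x|\leq4K^{v(x)},
\end{equation}
and $\rho(x)$ lies in $I_x$ at distance at least $K^{v(x)}$ from both ends.

\begin{defn}
For $S\subseteq\Np$, let $Z(S)=\pi(\omega)\cup\rho(S)$. The {\bf Cantor string} of $S$ is $\gamma_S=\chi_{Z(S)}$.
\end{defn}

So $\gamma_S$ is a discrete Cantor set with an extra point in each gap whose index is in $S$. It has no two adjacent $1$s. Put $Z_n(S)=Z(S)\cap[0,K^n)$. This set consists of the points of $Z(S)$ with index $x<b^n$, and it lies in $[0,K^n/2]$.

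The base $K$ digits of $\pi(x)$ are the base $b$ digits of $x$ multiplied by $4$. To obtain $\rho(x)$, subtract $2$ from the lowest non-zero digit. Hence, if $S$ is $b$-automatic, then $Z(S)$ is effectively $K$-automatic.

Below, two quantities are {\em comparable} if their ratio lies between two positive constants.

\begin{lem}\label{L:dilate}
Let $A,B\subseteq\Np$, let $\mu$ be a positive divisor of $b^j$, and assume that $\mu A\subseteq B$. Then there is an embedding $\varphi$ of $Z(A)$ into $Z(B)$ that maps $Z_n(A)$ into $Z_{n+j}(B)$ for all $n$.
\end{lem}

\begin{proof}
Put $\varphi(\pi(x))=\pi(\mu x)$ and $\varphi(\rho(x))=\rho(\mu x)$. This map is increasing, and $x<b^n$ implies $\mu x<b^{n+j}$. We have $v(x)\leq v(\mu x)\leq v(x)+j$. An integer strictly between $\mu(x-1)$ and $\mu x$ is not divisible by $b^j$, so
\[
0\leq\pi(\mu x-1)-\pi(\mu(x-1))\leq4\mu K^j.
\]
By (\ref{E:gap}), the distances between $\pi(x-1)$, $\rho(x)$, $\pi(x)$ and the distances between $\pi(\mu(x-1))$, $\rho(\mu x)$, $\pi(\mu x)$ are all comparable to $K^{v(x)}$.
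\end{proof}

\subsection{The rigidity theorem}

Call $S\subseteq\Np$ {\bf invariant} if $x\in S\Leftrightarrow bx\in S$. Call $S$ {\bf open} if for each $x\in S$ there is an $M$ such that $S$ contains all positive integers congruent to $x$ modulo $b^M$.

\begin{thm}\label{T:rigid}
Let $A,B\subseteq\Np$ be invariant, and let $A$ and $\Np\setminus B$ be open. Then $\gamma_A\leq_{QI}\gamma_B$ iff $\mu A\subseteq B$ for some positive divisor $\mu$ of a power of $b$.
\end{thm}

\begin{proof}
The condition is sufficient by Lemmas \ref{L:embed} and \ref{L:dilate}. For the converse, take $F$ and $C$ from Lemma \ref{L:stretch}, and let $G=F^{-1}$.

\smallskip\noindent
{\em Step 1: a map on gaps.} For $y\in\Np$, put $p_y=\pi(y)-K^{v(y)}$. This point lies in $I_y$, at distance at least $K^{v(y)}$ from $Z(B)$. Let $g(y)$ be the $x\in\Np$ with
\[
\pi(x-1)<G(p_y)\leq\pi(x).
\]
The map $g$ is non-decreasing and unbounded, and
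\begin{equation}\label{E:between}
g(y)<x<g(y')\ \Longrightarrow\ F(I_x)\subseteq[p_y,p_{y'}].
\end{equation}
The point $F(\pi(g(y)))$ is within $C$ of $Z(B)$ and within $4CK^{v(g(y))}$ of $p_y$. So $K^{v(y)}\leq5CK^{v(g(y))}$. Thus there is an integer $c\geq 0$ such that
\begin{equation}\label{E:level}
v(g(y))\geq v(y)-c\quad\text{for all }y.
\end{equation}

\smallskip\noindent
{\em Step 2: $g$ is affine on long intervals.} An {\em $n$-block} is an interval $[Y,Y+b^n]$, where $Y$ is a positive multiple of $b^n$. Its {\em slope} is $(g(Y+b^n)-g(Y))/b^n$. By (\ref{E:level}), all slopes lie in $b^{-c}\mathbb Z$.

We claim that the slopes of $n$-blocks with $K^n>C$ have a common bound. Consider the points $\pi(x)$ with $g(Y)\leq x<g(Y+b^n)$. Their images under $F$ lie in $[p_Y,p_{Y+b^n}]$ and within $C$ of $Z(B)$. So each image is within $C$ of the point $\rho(Y+b^n)$ or of the interval $[\pi(Y),\pi(Y+b^n-1)]$, which has length at most $K^n/2$. At most $2C^2+1$ points are of the first kind. The points of the second kind lie in an interval of length $3CK^n$. By (\ref{E:gap}), an interval of length $K^n$ contains at most $b^n$ points of $\pi(\omega)$. Hence
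\[
g(Y+b^n)-g(Y)\leq(3C+1)b^n+2C^2+1,
\]
which proves the claim.

So these slopes take finitely many values. The slope of an $(n+1)$-block is the average of the slopes of its $n$-blocks. Therefore the largest slope of an $n$-block does not increase with $n$, and it has a constant value $\lambda$ for all $n\geq n_0$, say. Since $g$ is unbounded, $\lambda>0$.

Put $h=b^{n_0}$. For each large $N$, choose an $N$-block $[Y,Y+b^N]$ of slope $\lambda$, and put $X=g(Y)$. By maximality, all $n_0$-blocks inside it have slope $\lambda$. Thus $b^N\mid Y$, $b^{N-c}\mid X$, and
\begin{equation}\label{E:affine}
g(Y+t)=X+\lambda t\quad\text{for }t\in h\mathbb Z\cap[0,b^N].
\end{equation}

\smallskip\noindent
{\em Step 3: the slope is invertible in $\mathbb Z[1/b]$.} Take $n$ large, and then $N$ much larger. Let $x=X+b^n$, so that $v(x)=n$. Choose $t\in h\mathbb Z$ with $|t-b^n/\lambda|<h$. By (\ref{E:affine}),
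\[
g(Y+t-h)<x<g(Y+t+h).
\]
By (\ref{E:between}), the interval $F(I_x)$ is covered by the $2h+1$ gaps $I_{Y+s}$ with $|s-t|\leq h$. Its length is at least $3K^n/C$. So one of these gaps has $v(Y+s)\geq n-c'$, where the integer $c'\geq0$ does not depend on $n$ or $N$. Then $b^{n-c'}$ divides $s$, and $|s-b^n/\lambda|<2h$. Hence $b^{c'}/\lambda$ is within $2hb^{c'-n}$ of an integer. Letting $n\to\infty$, we see that
\[
\mu=b^{c'}/\lambda
\]
is an integer. It divides $b^{c+c'}$, since $b^c\lambda$ is an integer.

\smallskip\noindent
{\em Step 4: $\mu A\subseteq B$.} Suppose that $a\in A$ and $\mu a\notin B$. Let $C'=4hK^{n_0}$, choose $r>n_0$ with $K^r/C>C+C'$, and put $t=b^r\mu a$. By invariance, $t\notin B$ and $\lambda t=b^{r+c'}a\in A$. By openness, for large $N$ we have
\[
y=Y+t\notin B\quad\text{and}\quad x=X+\lambda t\in A,
\]
and $b^r$ divides both numbers. By (\ref{E:affine}), $g(y-h)<x<g(y+h)$. Also $v(y+s)\leq n_0$ when $0<|s|\leq h$. So (\ref{E:gap}) and (\ref{E:between}) show that $F(I_x)$ lies in the $C'$-neighbourhood of $I_y$. The point $F(\rho(x))$ is at distance at least $K^r/C$ from both ends of $F(I_x)$. Hence it lies in $I_y$, at distance more than $C$ from both ends. But it must be within $C$ of $Z(B)$, and the interior of $I_y$ does not meet $Z(B)$. This is a contradiction.
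\end{proof}

\section{The dilation problem}\label{S:dilation}

We now show that the condition in Theorem \ref{T:rigid} is undecidable. The base will be $b=2q$ for a large prime $q$. Modulo any given power of $q$, the inverse of a suitable power of $2$ equals $1+Db^n$, where $D$ is a constant and $n$ is large. Multiplication by this number lays a word over its own shift by $n$ places. An automaton that reads the result can check a computation on $n$ tape cells. The inverse of a power of $2$ must depart from $1+Db^n$ at some digit, and the automaton will detect this departure unless the computation halts first.

\subsection{Computations as recurrences}

Fix a deterministic Turing machine $\mathcal U$ whose halting set is $\Sigma^0_1$-complete. We assume that it has one tape, infinite to the right, that it never leaves the tape, and that its initial state is not halting. Let $\Gamma$ consist of the tape symbols, the pairs (state, tape symbol), a wall $\#$, and a symbol $H$. Identify $\Gamma$ with $\{0,\ldots,|\Gamma|-1\}$ so that $0$ is the blank.

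Let $\delta:\Gamma^3\to\Gamma$ be the usual local rule, which gives the next content of a cell from the contents of its left neighbour, the cell itself, and its right neighbour. Walls never change, and a head that moves into a wall disappears. Any other cell that receives the head in the halting state gets the symbol $H$. On triples that do not arise before halting, $\delta$ is arbitrary.

For an input $w$, let $u_1\ldots u_\ell$ be $\#$ followed by the initial configuration on $w$. For $n\geq\ell$, define a sequence $s^n$ by $s^n_t=0$ for $t\leq0$, by $s^n_t=u_t$ for $1\leq t\leq\ell$, and by
\[
s^n_t=\delta(s^n_{t-n-2},s^n_{t-n-1},s^n_{t-n})\quad\text{for }t>\ell.
\]

\begin{lem}\label{L:machine}
If $\mathcal U$ halts on $w$, then $H$ occurs in $s^n$ for all large $n$. Otherwise $H$ occurs in no $s^n$.
\end{lem}

\begin{proof}
Cut $s^n_1s^n_2\ldots$ into rows of length $n+1$. The first row is a wall followed by the initial configuration, padded with blanks to $n$ cells. The following rows list the successive configurations, until the machine halts or its head hits the wall on the right. In the latter case no head remains, and $H$ never appears.
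\end{proof}

\subsection{Two automatic sets}

Let $D=2|\Gamma|$. A digit $y<D$ stores the symbol $\lfloor y/2\rfloor\in\Gamma$ and one spare bit. Let $E$ be the set of the first $2D^2$ even numbers that are at least $D$. They are all less than $5D^2$. Fix a prime $q>10D^4$, and put $b=2q$. Note that the sum of the elements of $E$ is less than $q$.

We write base $b$ digits from the least significant one, and put $[x_0\ldots x_N]=\sum_t x_tb^t$. A number $x\in\Np$ {\bf starts with} a word $x_0\ldots x_N$, where $x_0\neq0$, if
\[
x/b^{v(x)}\equiv[x_0\ldots x_N]\pmod{b^{N+1}}.
\]
For a language $R$ of such words, let $\langle R\rangle$ be the set of numbers that start with a word in $R$. This set is invariant and open. If $R$ is regular, then $\langle R\rangle$ is effectively $b$-automatic.

\begin{defn}
A {\bf probe} is a word $ey_1\ldots y_N$ with $N\geq1$, $e\in E$, all $y_t<D$, and $\lfloor y_N/2\rfloor=H$. Let $P$ consist of all probes and all words formed by a single odd digit. Put $B=\Np\setminus\langle P\rangle$.
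\end{defn}

The set $B$ does not depend on $w$. To define the second set, consider a word $ex_1\ldots x_N$ with $e\in E$ and $N\geq0$. For $t\geq1$ write
\[
x_t=a_t+Dz_t,\qquad 0\leq a_t<D,
\]
and put $c_t=\lfloor a_t/2\rfloor$. Put $r_t=\lfloor z_t/2\rfloor$ if $t\geq1$ and $z_t<D$, and $r_t=0$ otherwise. The word is {\bf legal} if $z_1\ldots z_N$ is a prefix of a word in
\[
0^{\ell-1}\,0^*\,e\,\{0,\ldots,D-1\}^*.
\]
It is {\bf correct} if it is legal and, for $1\leq t\leq N$, we have $c_t\neq H$ and
\[
c_t=\begin{cases}u_t&\text{if }t\leq\ell,\\ \delta(r_{t-2},r_{t-1},r_t)&\text{if }t>\ell.\end{cases}
\]
Both properties pass to non-empty prefixes. All digits of a legal word are less than $5D^3$, and so less than $q$.

\begin{defn}
Let $R_w$ consist of the following words:
\begin{enumerate}
\item the single digits $x_0\notin E$ with $0<x_0<q$;
\item the words $ex_1\ldots x_N$, with $e\in E$, $N\geq1$ and $x_N<q$, that are not legal although $ex_1\ldots x_{N-1}$ is correct.
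\end{enumerate}
Put $A_w=\langle R_w\rangle$.
\end{defn}

An automaton for $R_w$ stores $e$, a counter up to $\ell$, the last two values $r_t$, and whether $e$ has appeared among the $z_t$. So an automaton for $A_w$ can be computed from $w$.

Let $y_0\ldots y_N$ be a word with $y_0\in E$ and all other digits less than $D$. Its {\bf $n$-overlay}, for $n\geq1$, is the word with digits $y_t+Dy_{t-n}$ for $0\leq t\leq N$, where $y_t=0$ for $t<0$. These digits are less than $q$. The value of the overlay is congruent to $(1+Db^n)[y_0\ldots y_N]$ modulo $b^{N+1}$.

\begin{lem}\label{L:overlay}
For $n\geq\ell$, the $n$-overlay of $y_0\ldots y_N$ is legal. It is correct iff $\lfloor y_t/2\rfloor=s^n_t\neq H$ for all $1\leq t\leq N$.
\end{lem}

\begin{proof}
We have $a_t=y_t$ and $z_t=y_{t-n}$, so the overlay is legal. Also $r_t=0$ for $t\leq n$, and $r_t=c_{t-n}$ for $t>n$. Hence the equations required of the $c_t$ are those that define $s^n$.
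\end{proof}

The next two lemmas pass between arithmetic modulo powers of $q$ and digits in base $b$. The second one uses the spare bits.

\begin{lem}\label{L:digits}
Each residue modulo $q^{N+1}$ is represented by $[x_0\ldots x_N]$ for exactly one word with all digits less than $q$.
\end{lem}

\begin{proof}
If two such words first differ at position $t$, then their values differ modulo $q^{t+1}$. There are $q^{N+1}$ words.
\end{proof}

\begin{lem}[{\bf Lifting Lemma}]\label{L:lift}
Let $j\geq1$, $e\in E$, and $c_1,\ldots,c_N\in\Gamma$. There are words $x_0\ldots x_N$ and $y_0\ldots y_N$ such that all $x_t<q$, $x_0\neq0$, $y_0=e$, $\lfloor y_t/2\rfloor=c_t$ for $t\geq1$, and
\[
2^j[x_0\ldots x_N]\equiv[y_0\ldots y_N]\pmod{b^{N+1}}.
\]
\end{lem}

\begin{proof}
We choose the digits in order. Suppose that
\[
2^j[x_0\ldots x_{t-1}]-[y_0\ldots y_{t-1}]=\kappa b^t
\]
for an integer $\kappa$. We need $\kappa+2^jx_t\equiv y_t\pmod{2q}$. For $t\geq1$, choose $y_t\in\{2c_t,2c_t+1\}$ with the parity of $\kappa$. For $t=0$ the parities agree, as $\kappa=0$ and $e$ is even. Then solve the congruence modulo $q$ for $x_t$. Since $q\nmid e$, we get $x_0\neq0$.
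\end{proof}

\subsection{The reduction}

\begin{thm}\label{T:dilation}
The sets $A_w$ and $B$ have the following properties:
\begin{enumerate}
\item If $\mathcal U$ halts on $w$, then $2^jA_w\subseteq B$ for some $j\geq1$.
\item If $\mathcal U$ does not halt on $w$, then $\mu A_w\not\subseteq B$ for every positive divisor $\mu$ of a power of $b$.
\end{enumerate}
\end{thm}

\begin{proof}
We prove the first part. Let $q^{n_1}$ be the largest power of $q$ that divides $2^{q-1}-1$. For $M\geq n_1$, the number $2^{q-1}$ has order $q^{M-n_1}$ modulo $q^M$. So it generates the group of residues that are congruent to $1$ modulo $q^{n_1}$. By Lemma \ref{L:machine}, there are $n\geq\max(\ell,n_1)$ and $T$ with $s^n_T=H$. We can then choose $j\geq1$ with
\begin{equation}\label{E:inverse}
2^j(1+Db^n)\equiv1\pmod{q^{T+1}}.
\end{equation}

Suppose that $x\in A_w$ and $y=2^jx\notin B$. By invariance, we may assume that $b\nmid x$. Then $x$ starts with a word $x_0\ldots x_M\in R_w$, and all digits of this word are less than $q$. The number $y$ is even and is not divisible by $q$. So $v(y)=0$, and $y$ starts with a probe $y_0\ldots y_N$.

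Let $p$ be the least $t\geq1$ for which the condition $\lfloor y_t/2\rfloor=s^n_t\neq H$ fails. Then $p\leq\min(N,T)$. Let $x'$ be the $n$-overlay of $y_0\ldots y_p$. By Lemma \ref{L:overlay}, it is legal but not correct. By (\ref{E:inverse}), $[x']\equiv x\pmod{q^{p+1}}$. So, by Lemma \ref{L:digits}, one of the words $x'$ and $x_0\ldots x_M$ is a prefix of the other. If $M\leq p$, then $x_0\in E$ and $x_0\ldots x_M$ is legal, so it is not in $R_w$. If $M>p$, then $x'$ is a prefix of the correct word $x_0\ldots x_{M-1}$. Both cases are impossible. Hence $2^jA_w\subseteq B$.

\smallskip
Now we prove the second part. By invariance, we may assume that $\mu=q^j$ with $j\geq0$, or $\mu=2^j$ with $j\geq1$. We have $1\in A_w$, and $B$ contains no odd number. This settles the case $\mu=q^j$.

Let $\mu=2^j$. By Lemma \ref{L:digits}, there is a unique sequence $m_0,m_1,\ldots$ of digits less than $q$ such that
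\[
2^j[m_0\ldots m_t]\equiv1\pmod{q^{t+1}}\quad\text{for all }t.
\]
Infinitely many $m_t$ are non-zero, since no integer $m$ satisfies $2^jm=1$.

We shall choose $e\in E$ and a possibly empty word $c_1\ldots c_N$, and apply the Lifting Lemma to $e$ and $c_1\ldots c_NH$. This gives a word $x=x_0\ldots x_{N+1}$ and a probe $y_0\ldots y_{N+1}$ with which $2^j[x]$ starts. So $2^j[x]\notin B$, and it suffices to arrange that $x_0\ldots x_N\in R_w$. For each $t\leq N$ we have
\begin{equation}\label{E:product}
[x_0\ldots x_t]\equiv[m_0\ldots m_t]\,[y_0\ldots y_t]\pmod{q^{t+1}}.
\end{equation}
Let $n$ be the least positive index with $m_n\neq0$.

\smallskip\noindent
{\em Case 1: $m_0\neq1$.} Multiplication by $m_0$ modulo $q$ is injective. If it mapped $E$ into itself, it would fix the sum of $E$, which is non-zero modulo $q$. So there is an $e\in E$ for which the residue $x_0$ of $m_0e$ is not in $E$. Take this $e$ and $N=0$.

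\smallskip\noindent
{\em Case 2: $m_0=1$, and $m_n\neq D$ or $n<\ell$.} Take $N=n$ and $c_t=s^{n'}_t$, where $n'=\max(n,\ell)$. By (\ref{E:product}) and Lemma \ref{L:digits}, we have $x_0\ldots x_{n-1}=y_0\ldots y_{n-1}$. This word is its own $n'$-overlay, so it is correct by Lemmas \ref{L:machine} and \ref{L:overlay}. Moreover,
\[
x_n\equiv y_n+m_ne\pmod q.
\]
Suppose that $x_0\ldots x_n$ is legal. Then either $z_n=0$, or $z_n=e$ and $n\geq\ell$. In the first event, $m_ne$ is congruent to an integer in $(-D,D)$. In the second, $m_n\neq D$, and $(m_n-D)e$ is congruent to such an integer. Fewer than $4D\leq|E|$ elements $e$ satisfy one of these congruence conditions. Take any other $e\in E$.

\smallskip\noindent
{\em Case 3: $m_0=1$, $m_n=D$ and $n\geq\ell$.} Let $N$ be the least index above $n$ with $m_N\neq0$, and take $c_t=s^n_t$. By (\ref{E:product}) and Lemma \ref{L:digits}, the word $x_0\ldots x_{N-1}$ is the $n$-overlay of $y_0\ldots y_{N-1}$. So it is correct, and
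\[
x_N\equiv y_N+Dy_{N-n}+m_Ne\pmod q.
\]
Suppose that $x_0\ldots x_N$ is legal. Since $z_n=e$, we have $z_N<D$, and so $x_N<D^2$. Also $y_N+Dy_{N-n}<D^2$. Thus $m_Ne$ is congruent to an integer in $(-D^2,D^2)$. Fewer than $2D^2=|E|$ elements $e$ satisfy this condition. Take any other $e\in E$.

\smallskip
In each case $x_0\ldots x_N\in R_w$, as required.
\end{proof}

\section{The quasi-isometry problem for automatic strings}\label{S:main}

Fix $k\geq2$. Keep $b$, $A_w$ and $B$ from Section \ref{S:dilation}, and let $K\geq8b$ be a power of $k$. Theorems \ref{T:rigid} and \ref{T:dilation} show that $\gamma_{A_w}\leq_{QI}\gamma_B$ iff $\mathcal U$ halts on $w$. To treat $\sim_{QI}$ as well, we place pieces of both strings side by side at every scale. Let
\[
J_w=\bigcup_{n\geq1}\bigl(K^n+Z_n(A_w)\bigr)\cup\bigl(2K^n+Z_n(B)\bigr),
\]
and let $\alpha_w=\chi_{J_w}$. Membership in $J_w$ is tested by reading the leading base $K$ digit and then running an automaton for $Z(A_w)$ or $Z(B)$. So $\alpha_w$ is $k$-automatic, effectively in $w$.

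\begin{lem}\label{L:join}
We have $\gamma_{A_w}\leq_{QI}\alpha_w$ and $\gamma_B\leq_{QI}\alpha_w$. If $2^jA_w\subseteq B$ for some $j\geq1$, then $\alpha_w\leq_{QI}\gamma_B$.
\end{lem}

\begin{proof}
By Lemma \ref{L:embed}, it suffices to give three embeddings. Send $z\in Z(A_w)$ to $K^n+z$, where $n\geq1$ is least with $z<K^n$. On points with the same $n$, this is a translation. Where $n$ increases to $n+1$, the distance between the two consecutive points and the distance between their images are both comparable to $K^n$. So this is an embedding into $J_w$. In the same way, $z\mapsto2K^n+z$ embeds $Z(B)$ into $J_w$.

For the last claim, let $i\in\{b-2,b-1\}$. If $y\in B$ and $y<b^m$, then $ib^m+y\in B$. Indeed, the two numbers start with the same digit. A probe with which $ib^m+y$ starts must end before the digit $i\geq D$, and so $y$ would start with it too. It follows that
\[
4iK^m+Z_m(B)\subseteq Z(B)\quad\text{for all }m.
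\]
Take $\varphi$ from Lemma \ref{L:dilate} with $\mu=2^j$, and map $J_w$ into $Z(B)$ by
\begin{align*}
K^n+z&\mapsto4(b-2)K^{n+j}+\varphi(z), & z&\in Z_n(A_w),\\
2K^n+z&\mapsto4(b-1)K^{n+j}+z, & z&\in Z_n(B).
\end{align*}
On the sets whose union defines $J_w$, this map is increasing and uniformly bi-Lipschitz. Since $Z_m(S)\subseteq[0,K^m/2]$, it keeps these sets in order. The distances between successive sets, and between their images, are comparable to $K^n$. So the map is an embedding.
\end{proof}

\begin{thm}\label{T:main}
For every $k\geq2$ there is a $k$-automatic string $\beta\in\{0,1\}^\omega$ for which the following problems are $\Sigma^0_1$-hard, and hence undecidable. Given a $k$-automatic string $\alpha\in\{0,1\}^\omega$:
\begin{enumerate}
\item Is $\alpha\sim_{QI}\beta$?
\item Is $\alpha\leq_{QI}\beta$?
\end{enumerate}
\end{thm}

\begin{proof}
Take $\beta=\gamma_B$. If $\mathcal U$ halts on $w$, then $\alpha_w\sim_{QI}\beta$ by Theorem \ref{T:dilation} and Lemma \ref{L:join}. Conversely, if $\alpha_w\leq_{QI}\beta$, then $\gamma_{A_w}\leq_{QI}\gamma_B$ by Lemma \ref{L:join}. So $\mathcal U$ halts on $w$ by Theorems \ref{T:rigid} and \ref{T:dilation}.
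\end{proof}

\begin{cor}
For this $\beta$ and for $k$-automatic strings $\alpha\leq_{QI}\beta$, the least integer constant of a quasi-isometry from $\alpha$ to $\beta$ has no computable bound in terms of the automaton for $\alpha$.
\end{cor}

\begin{proof}
Let $f$ have constant $C$, and take $i$ with $f(i)\leq C$. If $f(0)>C$, then $i\leq3C^2$ by the proof of Lemma \ref{L:stretch}. So $f(0)\leq5C^3$ in any case. By K\"onig's lemma, the existence of a colour preserving map that satisfies (\ref{E:QI}) and $f(0)\leq5C^3$ is a $\Pi^0_1$ statement. Every such map is a quasi-isometry with some constant. A computable bound on $C$ would therefore put a $\Sigma^0_1$-hard problem in $\Pi^0_1$.
\end{proof}

\section{Asymptotic cones and finite certificates}\label{S:cones}

Let $\alpha$ and $\beta$ be $k$-automatic strings over any finite alphabet. By Cobham's theorem \cite{Cobham}, a string is $k$-automatic iff it is the letter-to-letter image of a fixed point of a morphism whose images all have length $k$. The conversion is effective. Using disjoint alphabets, we get one such morphism $\sigma$ on an alphabet $\Delta$, two fixed points $\mathbf a$ and $\mathbf b$, and a map $\tau$ with $\alpha=\tau(\mathbf a)$ and $\beta=\tau(\mathbf b)$.

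Some power of the relation ``$d'$ occurs in $\sigma(d)$'' is idempotent. After replacing $\sigma$ by that power, the words $\sigma^n(d)$, $n\geq1$, all contain the same letters. In this section $K$ is the length of the words $\sigma(d)$. For a word $u$ over $\Delta$, put $\Col(u)=\Cl(\tau(\sigma(u)))$. Then $\Col(d)=\Col(\sigma(d))$.

A letter $d$ is {\bf flat} if $\Col(d')=\Col(d)$ for every letter $d'$ of $\sigma(d)$. In that case these letters $d'$ are flat too. For every letter $d$, the word $\sigma(d)$ contains a flat letter: take one for which $\Col$ is minimal.

A {\bf cell of level $n\geq0$} is an interval $[iK^{-n},(i+1)K^{-n}]$ with $i\in\omega$. Its {\em $\alpha$-letter} is $\mathbf a(i)$, and its {\em $\alpha$-colours} are the elements of $\Col(\mathbf a(i))$. The cell is {\em $\alpha$-flat} if $\mathbf a(i)$ is flat. The $\alpha$-letters of its $K$ subcells of level $n+1$ spell $\sigma(\mathbf a(i))$. For a colour $c$, let $\alpha_c$ be the set of reals that lie, for every $n$, in a cell of level $n$ with $\alpha$-colour $c$. The same definitions apply to $\beta$.

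\begin{lem}\label{L:cone}
The sets $\alpha_c$ have the following properties:
\begin{enumerate}
\item Every cell with $\alpha$-colour $c$ meets $\alpha_c$.
\item An $\alpha$-flat cell with $\alpha$-colour $c$ lies in $\alpha_c$. The interior of any other $\alpha$-flat cell is disjoint from $\alpha_c$.
\item Every point of $\alpha_c$ is the limit of a sequence $i_n/K^n$ with $\alpha(i_n)=c$. Every cluster point of such a sequence is in $\alpha_c$.
\end{enumerate}
\end{lem}

\begin{proof}
A cell with $\alpha$-colour $c$ has a subcell of the next level with that colour, and this gives (1). All subcells of a flat cell have the same colours, and this gives (2). A cell of level $n-1$ with $\alpha$-colour $c$ contains a point $i/K^n$ with $\alpha(i)=c$. Conversely, for each $m<n$, such a point lies in the union of the cells of level $m$ with $\alpha$-colour $c$. This union is closed, so (3) follows.
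\end{proof}

The cone $\mathit{Cone}(\alpha,\mathcal F,s)$ of \cite{KT17} is the half-line in which a point has colour $c$ if it is a limit, along the ultrafilter $\mathcal F$, of points $i_n/s(n)$ with $\alpha(i_n)=c$. By (3), for $s(n)=K^n$ and every non-principal $\mathcal F$, its colour classes are the sets $\alpha_c$.

\begin{defn}
A {\bf certificate} is a finite set $\mathcal P$ of pairs of non-empty words over $\Delta$ such that:
\begin{enumerate}
\item[(a)] some pair in $\mathcal P$ consists of a prefix of $\mathbf a$ and a prefix of $\mathbf b$;
\item[(b)] for each $(u,v)\in\mathcal P$, the pair $(\sigma(u),\sigma(v))$ is a componentwise concatenation of pairs from $\mathcal P$;
\item[(c)] for each $(u,v)\in\mathcal P$, we have $\Col(u)\subseteq\Col(v)$.
\end{enumerate}
\end{defn}

To build a certificate, we need maps whose graphs pass through many grid points.

\begin{lem}\label{L:grid}
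Let $I$ and $J$ be non-degenerate compact intervals with $1/C\leq|J|/|I|\leq C$. There is an increasing $2C$-bi-Lipschitz bijection $F:I\to J$ with the following property. For every $n$, each subinterval of $I$ of length $120CK^{1-n}$ has an interior point $t$ for which $K^nt$ and $K^nF(t)$ are integers.
\end{lem}

\begin{proof}
Let $L:I\to J$ be the increasing affine bijection. Take an increasing sequence $(t_i)_{i\in\mathbb Z}$ in $I$ such that $t_i$ is at distance $d_i=2^{-|i|-1}|I|$ from the nearer end. Let $\eta_i$ be the largest integer power of $K$ that is at most $d_i/(8C)$. Round both coordinates of $(t_i,L(t_i))$ down to multiples of $\eta_i$, and join successive rounded points by segments.

Fix $i$, and put $d=t_{i+1}-t_i$. Both $d_i$ and $d_{i+1}$ lie in $[d,2d]$. So rounding changes the horizontal and the vertical increment from $i$ to $i+1$ by at most $d/(4C)$, and the new slope lies in $[1/(2C),2C]$. The rounded points converge to the two ends of the graph of $L$. Hence the segments define an increasing $2C$-bi-Lipschitz bijection $F:I\to J$.

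Put $\eta=\min(\eta_i,\eta_{i+1})\geq d/(8CK)$. The $i$th segment has its ends in $(\eta\mathbb Z)^2$, and its width is $p\eta$ for an integer $p\leq10CK$. If $K^{-n}\leq\eta$, then the segment meets $(K^{-n}\mathbb Z)^2$ at horizontal steps of $pK^{-n}$.

Now let $I'\subseteq I$ have length $r=120CK^{1-n}$, and let the $i$th segment lie above its midpoint. The projection of this segment is within $9d/4$ of an end of $I$, so $d\geq2r/9$. Its width is therefore at least $3d/4\geq r/6$. So the projection meets $I'$ in an interval of length at least $r/6\geq2pK^{-n}$. In particular $K^{-n}\leq\eta$, and the interior of this interval contains a point $t$ as required.
\end{proof}

\begin{thm}\label{T:cones}
For $k$-automatic strings $\alpha$ and $\beta$, the following are equivalent:
\begin{enumerate}
\item $\alpha\leq_{QI}\beta$.
\item There is a stretching $F$ with $F(\alpha_c)\subseteq\beta_c$ for all colours $c$.
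\item There is a certificate.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. This is the invariance of cones, as in \cite{KT17}. Take $F$ from Lemma \ref{L:stretch}. By the Arzel\`a--Ascoli theorem, a subsequence of the $C$-stretchings $t\mapsto F(K^nt)/K^n$ converges locally uniformly to a $C$-stretching. By Lemma \ref{L:cone}(3), the limit maps $\alpha_c$ into $\beta_c$.

$(2)\Rightarrow(3)$. Let $F$ be a $C$-stretching as in (2). A {\em piece} is a non-degenerate interval $I\cap F^{-1}(J)$, where $I$ is a maximal $\alpha$-flat cell and $J$ is a maximal $\beta$-flat cell. Distinct pieces have disjoint interiors. Every interval of length $r\leq1$ contains a cell of length at least $r/(2K)$. So it contains an $\alpha$-flat cell and a $\beta$-flat cell of length at least $r/(2K^2)$. Apply this first in the domain of $F$ and then in its range. We see that every interval of length $r\leq1$ has a subinterval of length $r/(4K^4C^2)$ inside a piece.

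For a piece $I\cap F^{-1}(J)$, Lemma \ref{L:cone}(2) shows that every $\alpha$-colour of $I$ is a $\beta$-colour of $J$. By the same lemma, the inclusions $F(\alpha_c)\subseteq\beta_c$ survive if we replace $F$ on the piece by any increasing bijection with the same image. Do this on all pieces at once, using Lemma \ref{L:grid}, and call the new map $F$ again. It is a $2C$-stretching. To see this, split any interval $[s,t]$ at the ends of the pieces that have $s$ or $t$ as an interior point.

Let $T_n$ consist of $0$ and all interior points $t$ of pieces for which $K^nt$ and $K^nF(t)$ are integers. Then $T_n\subseteq T_{n+1}$. By Lemma \ref{L:grid} and the estimate above, there are $M$ and $n_0$ such that, for $n\geq n_0$, the set $T_n$ meets every interval of length $MK^{-n}$. For $n\geq n_0$ and consecutive points $s<t$ of $T_n$, let $u$ be the word of $\alpha$-letters of the level $n$ cells in $[s,t]$. Let $v$ be the word of $\beta$-letters of the level $n$ cells in $[F(s),F(t)]$. These words have bounded length, so the pairs $(u,v)$ form a finite set $\mathcal P$.

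Condition (a) holds because $0\in T_n$, and (b) holds because $T_n\subseteq T_{n+1}$. For (c), let $c\in\Col(u)$. Then $\alpha_c$ meets $[s,t]$, and so $\beta_c$ meets $[F(s),F(t)]$. Hence some level $n$ cell with $\beta$-colour $c$ meets $[F(s),F(t)]$. If the cell lies in this interval, then $c\in\Col(v)$. Otherwise it touches the interval at a non-zero end. That end is a multiple of $K^{-n}$ in the interior of a $\beta$-flat cell. So the two level $n$ cells next to it have the same $\beta$-colours, and again $c\in\Col(v)$.

$(3)\Rightarrow(1)$. Choose one concatenation in (b) for each pair. This defines a morphism $\theta$ on the alphabet $\mathcal P$. If $Q$ is a pair of prefixes of $\mathbf a$ and $\mathbf b$, then so is the first letter of $\theta(Q)$. Since $\mathcal P$ is finite, there are such a pair $Q$ and an $r\geq1$ for which $\theta^r(Q)$ begins with $Q$. The words $\theta^{rn}(Q)$ grow without bound, and they converge to a sequence $(u_0,v_0)(u_1,v_1)\ldots$ with $\mathbf a=u_0u_1\ldots$ and $\mathbf b=v_0v_1\ldots$. By (c), the words $\tau(\sigma(u_i))$ and $\tau(\sigma(v_i))$ form witnessing partitions of $\alpha$ and $\beta$.
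\end{proof}

One can decide whether a given finite set is a certificate, and the partitions in the last step are computable. Together with Theorem \ref{T:main}, this gives the exact complexity.

\begin{cor}
For every $k\geq2$ and every alphabet with at least two letters, the relations $\leq_{QI}$ and $\sim_{QI}$ on $k$-automatic strings are $\Sigma^0_1$-complete. Whenever $\alpha\leq_{QI}\beta$ for such strings, there is a computable quasi-isometry from $\alpha$ to $\beta$.\qed
\end{cor}

\section{Atlases of B\"uchi automata}\label{S:Buchi}

Let $\Sigma$ be any finite alphabet. A B\"uchi automaton $\mathcal M$ is a non-deterministic finite automaton. Its language $L(\mathcal M)$ consists of the strings on which some run visits accepting states infinitely often. The {\em colour set} of a path in $\mathcal M$ is the set of letters on the path. We write $\alpha[s,t)$ for the factor $\alpha(s)\ldots\alpha(t-1)$.

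\begin{defn}
A {\bf profile} is a sequence $(U_i,W_i)_{i\in\omega}$ of pairs of non-empty subsets of $\Sigma$ with $W_i\subseteq U_i\cap U_{i+1}$. The automaton $\mathcal M$ {\bf realises} the profile if there are an index $m$ and states $p_m,p_{m+1},\ldots$ with:
\begin{enumerate}
\item a path from the initial state to $p_m$ with colour set $U_0\cup\ldots\cup U_m$;
\item for each $i>m$, a path from $p_{i-1}$ to $p_i$ with colour set $U_i$, where infinitely many of these paths visit an accepting state;
\item for each $i\geq m$, a loop at $p_i$ with colour set $W_i$.
\end{enumerate}
Let $\Prof(\mathcal M)$ be the set of profiles realised by $\mathcal M$.
\end{defn}

Only finitely many different requirements are placed on these paths and loops. So they can always be chosen to have bounded length.

\begin{lem}\label{L:profile}
One can compute a B\"uchi automaton for $\Prof(\mathcal M)$. For fixed $\Sigma$ this takes polynomial time.
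\end{lem}

\begin{proof}
The automaton stores the last $W_i$ in order to check the inclusions. It accumulates the union of the $U_i$ until it guesses that the index $m$ has been reached. From then on it guesses and stores $p_i$, together with a bit that says whether the last path visits an accepting state. It accepts if the bit is set infinitely often. The existence of each required path or loop is a reachability question in a graph on $S\times2^\Sigma\times\{0,1\}$, where $S$ is the state set of $\mathcal M$.
\end{proof}

\begin{thm}\label{T:atlas}
For B\"uchi automata $\mathcal A$ and $\mathcal B$, the following are equivalent:
\begin{enumerate}
\item $[L(\mathcal A)]\subseteq[L(\mathcal B)]$.
\item $\Prof(\mathcal A)\subseteq\Prof(\mathcal B)$.
\item Every string in $L(\mathcal A)$ is colour-equivalent to a string in $L(\mathcal B)$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (3) implies (1).

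$(1)\Rightarrow(2)$. Let $\mathcal A$ realise $(U_i,W_i)_{i\in\omega}$ by paths with labels $z_i$ and loops with labels $w_i$, for $i\geq m$, all of bounded length. Then $\mathcal A$ accepts
\[
\alpha=z_mw_m^{N_m}z_{m+1}w_{m+1}^{N_{m+1}}\ldots
\]
for any choice of exponents. Let $e_i$ be the length of the prefix that ends with $w_i^{N_i}$. Choose the exponents so that $e_{i+1}/e_i\to\infty$. By (1), there is a $\beta\in L(\mathcal B)$ with $\alpha\sim_{QI}\beta$. Fix an accepting run of $\mathcal B$ on $\beta$. There is an integer $C\geq2$ such that, for all large $t$, the colour of either string at $t$ occurs in the other string in $[t/C,Ct]$.

Let $i$ be large, and put $T_i=[C^2e_{i-1},e_i/C^2]$. The part of $\alpha$ in $[Ce_{i-1},e_i/C]$ lies inside $w_i^{N_i}$. So all colours of $\beta$ in $T_i$ belong to $W_i$. If $[t,C^3t]\subseteq T_i$, then $\alpha[Ct,C^2t)$ contains all of $W_i$, and hence so does $\beta[t,C^3t)$. Let $s$ be the number of states of $\mathcal B$. The positions $C^{2+3r}e_{i-1}$, for $0\leq r\leq s$, lie in $T_i$. The run has the same state $p_i$ at two of them. Let $t_i$ be the first of the two. We have found a loop at $p_i$ with colour set $W_i$.

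Every colour of $\beta[t_{i-1},t_i)$ occurs in $\alpha$ in $[Ce_{i-2},e_i/C]$, so it belongs to $W_{i-1}\cup U_i\cup W_i=U_i$. On the other hand, $z_i$ lies in $[e_{i-1},Ce_{i-1})$. So its colours occur in $\beta$ in $[e_{i-1}/C,C^2e_{i-1})\subseteq[t_{i-1},t_i)$. Thus $\Cl(\beta[t_{i-1},t_i))=U_i$. Finally, for large $i$,
\[
\Cl(\beta[0,t_i))=\Cl(\beta)=\Cl(\alpha)=U_0\cup\ldots\cup U_i.
\]
Hence $\mathcal B$ realises the profile.

$(2)\Rightarrow(3)$. Let $r$ be an accepting run of $\mathcal A$ on $\alpha$. Label each pair of positions $s<t$ by $(r(s),r(t),\Cl(\alpha[s,t)))$. By the finite Ramsey theorem, there is an $R$ such that each interval $[iR,(i+1)R)$ contains positions $s_i<t_i<t_i'$ whose three pairs have the same label. Put $t_{-1}=0$ and
\[
U_i=\Cl(\alpha[t_{i-1},t_i)),\qquad W_i=\Cl(\alpha[s_i,t_i)).
\]
We have $W_i=\Cl(\alpha[t_i,t_i'))$ and $r(s_i)=r(t_i)$. So these sets form a profile that $\mathcal A$ realises. By (2), $\mathcal B$ realises it too, with some index $m$ and with paths whose labels $z_m,z_{m+1},\ldots$ have bounded length. The string $\beta=z_mz_{m+1}\ldots$ is in $L(\mathcal B)$. Cutting $\alpha$ at $t_m,t_{m+1},\ldots$ shows that $\alpha$ and $\beta$ are colour-equivalent.
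\end{proof}

\begin{thm}
Inclusion and equality of the atlases of B\"uchi automata are decidable, uniformly in the alphabet. For each fixed alphabet with at least three letters, both problems are PSPACE-complete.
\end{thm}

\begin{proof}
Inclusion of B\"uchi languages is in PSPACE \cite{SVW}. So the upper bounds follow from Lemma \ref{L:profile} and Theorem \ref{T:atlas}. For hardness, we reduce from universality of non-deterministic automata on finite words over $\{0,1\}$, which is PSPACE-complete \cite{MS}.

Let $\mathtt a,\mathtt b,\mathtt c$ be three letters. Define a morphism $\kappa$ and a substitution $\psi$ by
\begin{gather*}
\kappa(0)=1101000,\quad\kappa(1)=1100100,\quad\kappa(\#)=1100010,\\
\psi(0)=\mathtt a^+\mathtt b^+\mathtt c^+,\qquad
\psi(1)=\mathtt a^+(\mathtt{ab})^*\mathtt b^+\mathtt c^+.
\end{gather*}
For $L\subseteq\{0,1\}^*$, put $\widehat L=\psi(\kappa((L\#)^\omega))$. An automaton for $L$ yields a B\"uchi automaton for $\widehat L$ in polynomial time. Let $L_0=\{0,1\}^*$. If $L=L_0$, then $[\widehat L]=[\widehat{L_0}]$. It remains to show that $[\widehat{L_0}]\subseteq[\widehat L]$ implies $L=L_0$.

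Take $w\in L_0$, and write $\kappa((w\#)^\omega)=x_1x_2\ldots$. The string
\[
\alpha=\prod_{i\geq1}\mathtt a^i(\mathtt{ab})^{ix_i}\mathtt b^i\mathtt c^i
\]
is in $\widehat{L_0}$. By Theorem \ref{T:atlas}, it is colour-equivalent to a string $\beta\in\psi(y)$ for some $y=y_1y_2\ldots$ in $\kappa((L\#)^\omega)$. Let $\alpha=u_0u_1\ldots$ and $\beta=v_0v_1\ldots$ witness this.

For large $i$, consider the consecutive factors $u_t$ that meet the run $\mathtt c^i$. There are at least three of them. The first has no $\mathtt a$, the last has no $\mathtt b$, and the others contain only $\mathtt c$. The same holds for the corresponding $v_t$. Any two runs of $\mathtt c$ in $\beta$ have both an $\mathtt a$ and a $\mathtt b$ between them, so these $v_t$ meet exactly one run of $\mathtt c$. The factors between two such groups contain no $\mathtt c$. Hence there is an integer $d$ such that, for all large $i$, the $i$th run of $\mathtt c$ in $\alpha$ corresponds to the $(i+d)$th run in $\beta$.

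Suppose that $i$ is large and $x_i=1$. Between the runs $\mathtt c^{i-1}$ and $\mathtt c^i$, some factor that contains $\mathtt b$ precedes another that contains $\mathtt a$. The same is then true in $\beta$, which forces $y_{i+d}=1$. So $x_i\leq y_{i+d}$ for all large $i$. In a concatenation of images of $\kappa$, the factor $11$ occurs only at the beginning of an image. Thus the shift by $d$ aligns the images. Each image contains three $1$s, so aligned images are eventually equal. Therefore $(w\#)^\omega$ shares a tail with a string in $(L\#)^\omega$, and $w\in L$.
\end{proof}

\end{document}
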